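\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}
\title[A short existence proof for a Keller-Segel model]{A short proof of
global existence for the Keller-Segel model with nonlinear cross diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Keller-Segel model with nonlinear cell diffusion and nonlinear cross
diffusion in the signal equation is considered. The global existence theorem
of Carrillo, Hittmeir, and J\"ungel for this model is given a short and
elementary proof. The entropy variable is approximated by polynomials, which
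leads to ordinary differential equations with smooth, positive densities of
constant mass. Time discretization, higher-order regularization, the
Leray-Schauder theorem, and the Aubin and Dubinskii lemmas are not needed.
The proof covers all admissible exponents at once, in the parabolic-parabolic
and the parabolic-elliptic case, and it extends the theorem to Lipschitz
domains in any space dimension.
\end{abstract}

\maketitle


\section{Introduction}

In the chemotaxis model of Patlak \cite{Pat53} and Keller and Segel
\cite{KeSe70}, cells of density $\rho$ diffuse and climb the gradient of a
chemical concentration $c$, which they emit themselves. In two or more space
dimensions, this feedback can make the density blow up in finite time; see
\cite{HiPa09} for a review. Hittmeir and J\"ungel \cite{HiJu11} found that in
the plane, an arbitrarily small cross-diffusion term in the signal equation
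restores global existence. Carrillo, Hittmeir, and J\"ungel \cite{CHJ12}
reached three dimensions by making the diffusion terms nonlinear. Their system
reads as
\begin{align}
  \pa_t\rho &= \diver(\na\rho^m - \rho\na c), \label{1.rho} \\
  \alpha\pa_t c &= \Delta c + \delta\Delta\rho^n + \rho - c
  \quad\mbox{in }\Omega,\ t>0, \label{1.c}
\end{align}
where $\alpha\ge 0$ and $\delta>0$, together with
\begin{align}
  (\na\rho^m-\rho\na c)\cdot\nu = \na(c+\delta\rho^n)\cdot\nu = 0
  &\quad\mbox{on }\pa\Omega,\ t>0, \label{1.bc} \\
  \rho(\cdot,0)=\rho_0, \quad \alpha c(\cdot,0)=\alpha c_0
  &\quad\mbox{in }\Omega, \label{1.ic}
\end{align}
$\nu$ being the outer normal. They discovered that smooth positive solutions
obey the entropy balance
\begin{equation}\label{1.ent}
  \frac{d}{dt}\int_\Omega\Big(\frac{\rho^n}{n-1}
  + \frac{\alpha c^2}{2\delta}\Big)dx
  + \frac{mn}{p^2}\|\na\rho^p\|_{L^2(\Omega)}^2
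  + \frac1\delta\|c\|_{H^1(\Omega)}^2 = \frac1\delta\int_\Omega\rho c\,dx,
\end{equation}
where $p=(m+n-1)/2$. To turn \eqref{1.ent} into an existence proof, one needs
solvable approximate problems which respect both this balance and the sign of
$\rho$. We recall three ways in which such problems have been designed for
cross-diffusion systems.

The first one is used in \cite{CHJ12,HiJu11} and was developed into a general
method in \cite{Jue15}. The system is written in entropy variables,
discretized in time, and regularized by an operator of higher order. Each time
step is solved by the Lax-Milgram and Leray-Schauder theorems, and the limit
requires a compactness result for step functions. To our knowledge, this is
the only route by which the existence theorem of \cite{CHJ12} has been proved.
The compactness results can now be quoted from \cite{CJL14,DrJu12}, but the
construction has remained the same; see, e.g., \cite{JLW20}.

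A second possibility is a regularization of thin-film type, which in turn is
solved by a Galerkin method. Fuest \cite{Fue21} treated a related
pursuit-evasion system in this way, through several successive limits.

A third option is a Galerkin ansatz for the entropy variable itself. This idea
underlies the moment closures of Levermore \cite{Lev96}, and Egger
\cite{Egg19} used it to design dissipative numerical schemes. The work closest
to ours is that of Braukhoff, Perugia, and Stocker \cite{BPS22}, who deduce an
existence theorem for nondegenerate systems with bounded states from a
space-time version of the ansatz. They control the entropy variable by an
additional elliptic term, apply the Leray-Schauder theorem, and perform two
limits.

In this paper, we follow the third option and observe that no elliptic term is
needed if the Galerkin space consists of polynomials: mass and entropy already
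keep the entropy variable bounded. This gives a short proof of the following
result, which is Theorem~1 of \cite{CHJ12} without the restrictions $d\le 3$
and $\pa\Omega\in C^{1,1}$. We write $\Omega_T=\Omega\times(0,T)$.

\begin{theorem}[Global existence]\label{thm.ex}
Let $\Omega\subset\R^d$ $(d\ge 1)$ be a bounded Lipschitz domain. Suppose that
$\alpha\ge 0$, $\delta>0$, $m>0$, $n>1$, and
\begin{equation}\label{1.cond}
  1-\frac{n}{d} < p:=\frac{m+n-1}{2} \le \min\{m,n\},
\end{equation}
and set $Q=p+n/d>1$, $s=2Q/(Q+1)\in(1,2)$, and $s'=s/(s-1)$. Then, for all
data $0\le\rho_0\in L^n(\Omega)$ and $\alpha c_0\in L^2(\Omega)$, problem
\eqref{1.rho}-\eqref{1.ic} has a global weak solution $(\rho,c)$ such that
$\rho\ge 0$ and, for every $T>0$,
\begin{align*}
  & \rho\in L^\infty(0,T;L^n(\Omega))\cap L^{2Q}(\Omega_T), \\
  & \rho^m,\ \rho^n\in L^s(0,T;W^{1,s}(\Omega)), \quad
    \rho\na c\in L^s(\Omega_T), \\
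  & \alpha c\in L^\infty(0,T;L^2(\Omega)), \quad c\in L^2(0,T;H^1(\Omega)), \\
  & \pa_t\rho,\ \alpha\pa_t c\in L^s(0,T;(W^{1,s'}(\Omega))').
\end{align*}
\end{theorem}

\begin{remark}\rm\label{rem.weak}
(i) We call $(\rho,c)$ a weak solution if
\begin{align}
  \int_0^\infty\!\!\int_\Omega\big(-\rho\,\pa_t\phi
  + (\na\rho^m-\rho\na c)\cdot\na\phi\big)dx\,dt
  &= \int_\Omega\rho_0\phi(\cdot,0)dx, \label{1.w1} \\
  \int_0^\infty\!\!\int_\Omega\big(-\alpha c\,\pa_t\phi
  + \na(c+\delta\rho^n)\cdot\na\phi + (c-\rho)\phi\big)dx\,dt
  &= \int_\Omega\alpha c_0\phi(\cdot,0)dx \label{1.w2}
\end{align}
for all $\phi\in C_0^\infty(\R^d\times\R)$. As $\phi$ need not vanish on
$\pa\Omega$ or at $t=0$, this includes \eqref{1.bc}-\eqref{1.ic}.

(ii) In the statement of \cite[Theorem 1]{CHJ12}, the dual space is printed as
$(W^{1,s}(\Omega))'$. What is proved there, at the end of Section 3.3, is a
bound for test functions in $L^{s'}(0,T;W^{1,s'}(\Omega))$, as stated above.
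The prime cannot be dropped in Theorem \ref{thm.ex}. Indeed, since $s\le 2$
and $\rho\in L^2(\Omega_T)$, this would force $\rho_0\in(H^1(\Omega))'$, which
fails for the admissible data $d=3$, $m=2$, $n=11/10$, $0\in\Omega$,
$\rho_0=|x|^{-8/3}$ (test with $|x|^{-1/3}$).
\qed
\end{remark}

Apart from $Q>1$, we use only two consequences of \eqref{1.cond}:
\begin{equation}\label{1.exp}
  m-p,\ n-p\in[0,1], \qquad \gamma:=\frac{d}{d+1} < p+\frac1d.
\end{equation}
The first one holds because $m-p$ and $n-p$ are nonnegative and add up to one.
It gives $n\le p+1$ and hence $1<p+(p+1)/d<(p+1/d)(d+1)/d$, which is the
second one.

Let us describe the idea of the proof. We add a small logarithm to the entropy
variable $n\rho^{n-1}/(n-1)$, so that every real value of the new variable $r$
corresponds to a positive density, and we adjust the chemotactic sensitivity
so that the cross terms still cancel. Both devices are known; compare
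\cite{CDJ18} for the first and \cite{BeFr90} for the form of the second. Then
we look for $r$ and $c$ among the polynomials in $x$ of a given degree. Their
coefficients solve ordinary differential equations, and the formal computation
behind \eqref{1.ent} is rigorous for them.

Two points remain. First, the coefficients must not escape to infinity. If
they did, the polynomial $r$ would tend to $\pm\infty$ almost everywhere. The
entropy bound excludes $+\infty$, and then the conservation of mass is
violated. Second, the densities have to converge strongly. Since time is not
discretized, they converge weakly at \emph{every} time, and Rellich's theorem
can be applied at each time separately. The estimates are those suggested by
\eqref{1.ent} in \cite{CHJ12}, but \eqref{1.exp} removes the distinction
between $p\le 1$ and $p>1$ and allows for a single exponent $s$ in all fluxes.

Section \ref{sec.aux} contains an inequality and a compactness lemma, and
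Theorem \ref{thm.ex} is proved in Section \ref{sec.ex}. No result of
\cite{CHJ12} is used. The $L^\infty$ bounds and decay rates obtained there are
not discussed.


\section{Auxiliary results}\label{sec.aux}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain. We often use
Vitali's theorem in the following form: on a set of finite measure, a sequence
which converges a.e.\ and is bounded in $L^q$ converges in $L^\ell$ for
$1\le\ell<q$.

The first lemma is a case of the Gagliardo-Nirenberg inequality. We derive it
from Sobolev's embeddings, since the usual statements do not cover $k<p$.

\begin{lemma}\label{lem.ineq}
Let $p,k>0$. There is a constant $C>0$ such that all positive functions
$\rho\in C^1(\overline\Omega)$ satisfy
$$
  \int_\Omega\rho^{2p+2k/d}dx
  \le C\|\rho^p\|_{H^1(\Omega)}^2\Big(\int_\Omega\rho^k dx\Big)^{2/d}.
$$
\end{lemma}

\begin{proof}
If $d\ge 3$, apply H\"older's inequality with exponents $d/(d-2)$ and $d/2$ to
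$\rho^{2p}\rho^{2k/d}$ and use
$H^1(\Omega)\hookrightarrow L^{2d/(d-2)}(\Omega)$. If $d\le 2$, set
$v=\rho^{p+k/2}$. Then $v+|\na v|\le C\rho^{k/2}(\rho^p+|\na\rho^p|)$, so that
$$
  \|v\|_{W^{1,1}(\Omega)}^2
  \le C\|\rho^p\|_{H^1(\Omega)}^2\int_\Omega\rho^k dx.
$$
The integral to be estimated is $\int_\Omega v^2dx$ if $d=2$ and
$\int_\Omega v^2\rho^k dx$ if $d=1$. The claim follows, since
$W^{1,1}(\Omega)$ embeds into $L^2(\Omega)$ and $L^\infty(\Omega)$,
respectively.
\end{proof}

The second lemma is an elementary instance of the tightness principle of Rossi
and Savar\'e \cite{RoSa03}.

\begin{lemma}\label{lem.comp}
Let $p>0$, $n>1$, and let $\rho_j\in C^1(\overline\Omega\times[0,T])$,
$j\in\N$, be positive functions with
$$
  \sup_{0\le t\le T}\|\rho_j(t)\|_{L^n(\Omega)}
  + \|\rho_j^p\|_{L^2(0,T;H^1(\Omega))} \le C.
$$
If $\rho_j(t)\rightharpoonup\rho(t)$ weakly in $L^n(\Omega)$ for every
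$t\in[0,T]$, then $\rho_j\to\rho$ strongly in $L^1(\Omega_T)$.
\end{lemma}

\begin{proof}
The limit $\rho:[0,T]\to L^n(\Omega)$ is bounded and weakly measurable, hence
measurable. The functions $g_j(t)=\|\rho_j(t)-\rho(t)\|_{L^1(\Omega)}$ are
uniformly bounded. Fix $K>0$ and set
$G_j=\{t\in[0,T]:\|\rho_j(t)^p\|_{H^1(\Omega)}\le K\}$.

We claim that $g_j(t)1_{G_j}(t)\to 0$ for every $t$. Otherwise, $t\in G_j$ and
$g_j(t)\ge\eta>0$ along a subsequence. By Rellich's theorem, $\rho_j(t)^p$
converges a.e.\ along a further subsequence. Then $\rho_j(t)$ converges a.e.\
and, by Vitali's theorem, in $L^1(\Omega)$. Its limit is the weak limit
$\rho(t)$, which contradicts $g_j(t)\ge\eta$.

Thus $\int_{G_j}g_j\,dt\to 0$ by dominated convergence. The complement of
$G_j$ has measure at most $C^2/K^2$. Hence
$\limsup_{j\to\infty}\int_0^T g_j\,dt\le C'/K^2$ with $C'$ independent of $K$,
and we let $K\to\infty$.
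\end{proof}


\section{Global existence of weak solutions}\label{sec.ex}

Let the hypotheses of Theorem \ref{thm.ex} hold, and set $c_0=0$ if
$\alpha=0$. The only approximation parameter is $\eps\in(0,1]$. The letter $C$
denotes positive constants which do not depend on $\eps$ or on time.

\subsection{Solution of a polynomial Galerkin problem}

For $\rho>0$, we define
$$
  h_\eps(\rho) = \frac{\rho^n}{n-1} + n\eps(\rho\log\rho-\rho+1), \qquad
  \chi_\eps(\rho) = \frac{\rho^n}{\rho^{n-1}+\eps}.
$$
Then $\rho^n/(n-1)\le h_\eps(\rho)\le C(1+\rho^n)$ and
$0<\chi_\eps(\rho)\le\rho$. Since $h_\eps''(\rho)=n(\rho^{n-1}+\eps)/\rho$, we
have
\begin{equation}\label{3.h}
  h_\eps''(\rho)\ge n\rho^{n-2}, \qquad
  \chi_\eps(\rho)h_\eps''(\rho) = n\rho^{n-1}.
\end{equation}
The derivative $h_\eps'(\rho)=n\rho^{n-1}/(n-1)+n\eps\log\rho$ maps
$(0,\infty)$ onto $\R$. Its inverse $w_\eps:\R\to(0,\infty)$ is smooth, with
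$w_\eps'>0$, $w_\eps(-\infty)=0$, and $w_\eps(+\infty)=\infty$.

Next, we choose polynomials $r_\eps^0$ and $c_\eps^0$ such that
\begin{equation}\label{3.ic}
  \|w_\eps(r_\eps^0)-\rho_0\|_{L^n(\Omega)}
  + \|c_\eps^0-c_0\|_{L^2(\Omega)} \le \eps.
\end{equation}
To find $r_\eps^0$, approximate $\rho_0$ in $L^n(\Omega)$ by a positive
function $g\in C^0(\overline\Omega)$, and then approximate $h_\eps'(g)$
uniformly by polynomials. Let $V_\eps$ be the space of polynomials on $\R^d$
of degree at most $\max\{1/\eps,\deg r_\eps^0,\deg c_\eps^0\}$, with the norm
of $L^2(\Omega)$.

We seek $r(t),c(t)\in V_\eps$ with $r(0)=r_\eps^0$ and $c(0)=c_\eps^0$ such
that $\rho=w_\eps(r)$ and $c$ satisfy
\begin{align}
  \int_\Omega\big(\pa_t\rho\,\phi
  + (\na\rho^m-\chi_\eps(\rho)\na c)\cdot\na\phi\big)dx &= 0, \label{3.rho} \\
  \int_\Omega\big((\alpha+\eps)\pa_t c\,\phi
  + \na(c+\delta\rho^n)\cdot\na\phi + (c-\rho)\phi\big)dx &= 0 \label{3.c}
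\end{align}
for all $\phi\in V_\eps$.

\begin{proposition}\label{prop.gal}
This problem has a smooth solution for all $t\ge 0$, and
\begin{equation}\label{3.est}
  \int_\Omega\big(\rho(t)^n+(\alpha+\eps)c(t)^2\big)dx
  + \int_0^t\big(\|\rho^p\|_{H^1(\Omega)}^2+\|c\|_{H^1(\Omega)}^2\big)d\tau
  \le C(1+t).
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: Local solution.}
Let $(e_i)$ be an orthonormal basis of $V_\eps$, and write $r=\sum_i a_ie_i$,
$c=\sum_i b_ie_i$. Then \eqref{3.rho}-\eqref{3.c} takes the form
$$
  A(a)\dot a = F(a,b), \quad (\alpha+\eps)\dot b = G(a,b), \qquad
  A_{ij}(a) = \int_\Omega w_\eps'(r)e_ie_j\,dx,
$$
where $A$, $F$, and $G$ are smooth and defined for all $(a,b)$. The matrix
$A(a)$ is positive definite, as $w_\eps'>0$. The Picard-Lindel\"of theorem
provides a smooth solution on a maximal interval $[0,T^*)$, and $(r,c)$ is
unbounded if $T^*<\infty$. The density $\rho$ is smooth and positive on
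$\overline\Omega\times[0,T^*)$. Taking $\phi=1$ in \eqref{3.rho} and using
\eqref{3.ic}, we obtain
\begin{equation}\label{3.mass}
  \int_\Omega\rho(t)dx = \int_\Omega w_\eps(r_\eps^0)dx =: M_\eps, \qquad
  0<M_\eps\le C.
\end{equation}

{\em Step 2: Entropy estimate.}
Since $\na r=h_\eps''(\rho)\na\rho$, the relations \eqref{3.h} give
$$
  \na\rho^m\cdot\na r \ge \frac{mn}{p^2}|\na\rho^p|^2, \qquad
  \chi_\eps(\rho)\na r = \na\rho^n.
$$
We add \eqref{3.rho} with $\phi=r$ to \eqref{3.c} with $\phi=c/\delta$. The
terms $\mp\na\rho^n\cdot\na c$ cancel, and
$E_\eps=\int_\Omega(h_\eps(\rho)+(\alpha+\eps)c^2/(2\delta))dx$ satisfies
$$
  \frac{dE_\eps}{dt} + \frac{mn}{p^2}\|\na\rho^p\|_{L^2(\Omega)}^2
  + \frac1\delta\|c\|_{H^1(\Omega)}^2 \le \frac1\delta\int_\Omega\rho c\,dx.
$$
Let $q=2(d+1)/(d-1)$, with $q=\infty$ if $d=1$. Then
$H^1(\Omega)\hookrightarrow L^q(\Omega)$ and $1/2+1/(d+1)+1/q=1$. Writing
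$\rho=\rho^\gamma\rho^{1/(d+1)}$, we infer from H\"older's inequality and
\eqref{3.mass} that
$$
  \int_\Omega\rho c\,dx
  \le \|\rho^\gamma\|_{L^2(\Omega)}M_\eps^{1/(d+1)}\|c\|_{L^q(\Omega)}
  \le \frac12\|c\|_{H^1(\Omega)}^2 + C\int_\Omega\rho^{2\gamma}dx.
$$
We insert this bound and add $(mn/p^2)\int_\Omega\rho^{2p}dx$ to both sides:
$$
  \frac{dE_\eps}{dt} + \frac{mn}{p^2}\|\rho^p\|_{H^1(\Omega)}^2
  + \frac{1}{2\delta}\|c\|_{H^1(\Omega)}^2
  \le C\int_\Omega(\rho^{2p}+\rho^{2\gamma})dx.
$$
By \eqref{1.exp}, both exponents on the right are smaller than $2p+2/d$.
Young's inequality, Lemma \ref{lem.ineq} with $k=1$, and \eqref{3.mass}
therefore yield, for any $\beta>0$,
$$
  \int_\Omega(\rho^{2p}+\rho^{2\gamma})dx
  \le \beta\int_\Omega\rho^{2p+2/d}dx + C(\beta)
  \le C\beta\|\rho^p\|_{H^1(\Omega)}^2 + C(\beta).
$$
Fixing $\beta$ small enough, we arrive at
$$
  \frac{dE_\eps}{dt} + \frac{mn}{2p^2}\|\rho^p\|_{H^1(\Omega)}^2
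  + \frac{1}{2\delta}\|c\|_{H^1(\Omega)}^2 \le C.
$$
As $E_\eps(0)\le C$ by \eqref{3.ic}, an integration proves \eqref{3.est} for
$t<T^*$.

{\em Step 3: Global solution.}
Suppose that $T^*<\infty$. By \eqref{3.est}, $c(t)$ stays bounded in $V_\eps$,
so $\|r(t_j)\|_{L^2(\Omega)}\to\infty$ for some times $t_j<T^*$. Since
$V_\eps$ has finite dimension, we may assume that
$r(t_j)/\|r(t_j)\|_{L^2(\Omega)}$ converges pointwise to a polynomial
$r_*\not\equiv 0$. Consequently,
$$
  \rho(t_j)\to\infty\ \mbox{ on }\{r_*>0\}, \qquad
  \rho(t_j)\to 0\ \mbox{ on }\{r_*<0\}.
$$
The sequence $\rho(t_j)$ is bounded in $L^n(\Omega)$, so
$\Omega\cap\{r_*>0\}$ is a null set by Fatou's lemma. The zeros of the nonzero
polynomial $r_*$ form a null set as well. Thus $\rho(t_j)\to 0$ a.e.\ in
$\Omega$ and, by Vitali's theorem, in $L^1(\Omega)$. This contradicts
\eqref{3.mass}.
\end{proof}


\subsection{Uniform estimates}

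Let $(\rho_\eps,c_\eps)$ be the solution from Proposition \ref{prop.gal}.

\begin{lemma}\label{lem.flux}
For every $T>0$ and $k\in\{m,n\}$,
$$
  \|\rho_\eps\|_{L^{2Q}(\Omega_T)}
  + \|\rho_\eps^k\|_{L^s(0,T;W^{1,s}(\Omega))}
  + \|\chi_\eps(\rho_\eps)\na c_\eps\|_{L^s(\Omega_T)} \le C(T).
$$
\end{lemma}

\begin{proof}
For the first term, integrate the inequality of Lemma \ref{lem.ineq} with
$k=n$ over $(0,T)$ and use \eqref{3.est}. Next, $0\le k-p\le 1$ by
\eqref{1.exp}, hence $\rho_\eps^{k-p}\le 1+\rho_\eps$ and
$$
  \rho_\eps^k + |\na\rho_\eps^k| + |\chi_\eps(\rho_\eps)\na c_\eps|
  \le (1+\rho_\eps)\Big(\rho_\eps^p + \frac{k}{p}|\na\rho_\eps^p|
  + |\na c_\eps|\Big).
$$
The two factors on the right are bounded in $L^{2Q}(\Omega_T)$ and
$L^2(\Omega_T)$, respectively, and $1/(2Q)+1/2=1/s$.
\end{proof}


\subsection{The limit of vanishing approximation parameter}

We let $\eps\to 0$ along a sequence. Subsequences are chosen diagonally with
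respect to $T\in\N$ and are not relabeled.

\begin{lemma}\label{lem.conv}
There is a function $\rho\ge 0$ such that, for a subsequence and every $T>0$,
we have $\rho\in L^\infty(0,T;L^n(\Omega))$ and $\rho_\eps\to\rho$ a.e.\ in
$\Omega_T$.
\end{lemma}

\begin{proof}
A polynomial $\phi$ belongs to $V_\eps$ as soon as $1/\eps\ge\deg\phi$. Then
\eqref{3.rho}, Lemma \ref{lem.flux}, and H\"older's inequality show that
$$
  \Big|\int_\Omega\big(\rho_\eps(t_2)-\rho_\eps(t_1)\big)\phi\,dx\Big|
  \le C(T)\|\na\phi\|_{L^{s'}(\Omega)}|t_2-t_1|^{1/s'},
  \quad t_1,t_2\in[0,T].
$$
By the Arzel\`a-Ascoli theorem and a diagonal argument over the monomials,
there is a subsequence along which $\int_\Omega\rho_\eps(t)\phi\,dx$ converges
for all polynomials $\phi$ and all $t\ge 0$. Polynomials are dense in
$L^{n/(n-1)}(\Omega)$, and $\|\rho_\eps(t)\|_{L^n(\Omega)}^n\le C(1+t)$. Hence,
for every $t$, the sequence $\rho_\eps(t)$ has a weak limit $\rho(t)\ge 0$ in
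$L^n(\Omega)$, which obeys the same bound. Lemma \ref{lem.comp} and
\eqref{3.est} give $\rho_\eps\to\rho$ in $L^1(\Omega_T)$, and a further
subsequence converges a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
Lemma \ref{lem.conv} implies that $\chi_\eps(\rho_\eps)\to\rho$ a.e. This
follows from the definition of $\chi_\eps$ where $\rho>0$, and from
$0<\chi_\eps(\rho_\eps)\le\rho_\eps$ where $\rho=0$. In view of \eqref{3.est},
Lemma \ref{lem.flux}, $2Q>2$, and Vitali's theorem, we obtain for a
subsequence
\begin{align*}
  \rho_\eps\to\rho,\quad \chi_\eps(\rho_\eps)\to\rho
  &\quad\mbox{strongly in }L^2(\Omega_T), \\
  \rho_\eps^m\rightharpoonup\rho^m,\quad \rho_\eps^n\rightharpoonup\rho^n
  &\quad\mbox{weakly in }L^s(0,T;W^{1,s}(\Omega)), \\
  c_\eps\rightharpoonup c &\quad\mbox{weakly in }L^2(0,T;H^1(\Omega)),
\end{align*}
the limits in the second line being identified by the a.e.\ convergence. In
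particular, $\chi_\eps(\rho_\eps)\na c_\eps\rightharpoonup\rho\na c$ in
$L^1(\Omega_T)$ and $(\alpha+\eps)c_\eps\rightharpoonup\alpha c$ in
$L^2(\Omega_T)$. The uniform bounds pass to the weak limits, so that
$\rho\in L^{2Q}(\Omega_T)$, $\rho\na c\in L^s(\Omega_T)$, and
$\alpha c\in L^\infty(0,T;L^2(\Omega))$.

Let $\phi(x,t)=\zeta(t)P(x,t)$, where $\zeta\in C_0^\infty(\R)$ and $P$ is a
polynomial. For small $\eps$, we may use $\phi(\cdot,t)$ in
\eqref{3.rho}-\eqref{3.c} for all $t$. We integrate over $t>0$ and move the
time derivatives onto $\phi$. The above convergences and \eqref{3.ic} then
lead to \eqref{1.w1}-\eqref{1.w2}. For general
$\phi\in C_0^\infty(\R^d\times\R)$, choose $\zeta$ with $\zeta\phi=\phi$. By
the Weierstrass theorem, there are polynomials $P_j$ converging to $\phi$ in
$C^1$ on a cube which contains
$\overline\Omega\times\operatorname{supp}\zeta$. Then $\zeta P_j\to\phi$ in
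$C^1(\overline\Omega\times\R)$, and \eqref{1.w1}-\eqref{1.w2} hold for $\phi$.

Finally, \eqref{1.w1}-\eqref{1.w2} show that, in the sense of distributions on
$(0,T)$,
\begin{align*}
  \frac{d}{dt}\int_\Omega\rho\psi\,dx
  &= -\int_\Omega(\na\rho^m-\rho\na c)\cdot\na\psi\,dx, \\
  \frac{d}{dt}\int_\Omega\alpha c\psi\,dx
  &= -\int_\Omega\big(\na(c+\delta\rho^n)\cdot\na\psi + (c-\rho)\psi\big)dx
\end{align*}
for all $\psi\in C_0^\infty(\R^d)$. All factors of $\psi$ and $\na\psi$ belong
to $L^s(\Omega_T)$. Hence these identities extend by density to
$\psi\in W^{1,s'}(\Omega)$, and
$\pa_t\rho,\ \alpha\pa_t c\in L^s(0,T;(W^{1,s'}(\Omega))')$.
\end{proof}


\end{document}
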